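# A direct proof of Elizalde's formulas for permutations avoiding 1‑23 and 34‑21

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elizalde enumerated the permutations avoiding {1‑23, 34‑21} and those avoiding {1‑23, 3‑12, 34‑21}, by length and largest ascent bottom. His proofs use generating trees with three labels and the kernel method. We describe these permutations explicitly and obtain both formulas by counting words, with no recurrence or functional equation. As by-products we get a positive formula for the first class and confirm the intermediate growth that Elizalde suggested.

## 1. The theorem and its history

An *ascent* of a permutation $\pi=\pi_1\cdots\pi_n$ is an adjacent pair $\pi_i<\pi_{i+1}$. Its *bottom* is $\pi_i$ and its *top* is $\pi_{i+1}$. A *descent* is an adjacent pair $\pi_i>\pi_{i+1}$. Let $s(\pi)$ be the largest ascent bottom, with $s(\pi)=0$ if $\pi$ is decreasing.

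In an occurrence of a generalized pattern, letters not separated by a dash must be adjacent. For our three patterns, the definition of avoidance reads as follows.

- **(A)** $\pi$ avoids 1‑23 if every ascent bottom is smaller than all entries to its left.
- **(B)** $\pi$ avoids 3‑12 if every ascent top is larger than all entries to its left.
- **(C)** $\pi$ avoids 34‑21 if no ascent bottom has, to its right, a descent made of two smaller entries.

Let $T(t,u)$ be the sum of $t^nu^{s(\pi)}$ over the permutations $\pi$ of all lengths $n\ge1$ that satisfy (A) and (C). Let $R(t,u)$ be the same sum over those that also satisfy (B). All series are formal.

**Theorem** (Elizalde [3, Propositions 4.2 and 4.4]).

$$
1+R(t,u)=\sum_{k\ge0}\frac{t^{2k}u^k\,(1+ktu)}{(1-(k+1)t)\prod_{j=1}^{k-1}(1-jt)},\tag{1}
$$

$$
T(t,u)=\sum_{k\ge0}\frac{t^{k+1}u^k\,(1+ktu)}{(1+tu)^k\,(1-kt)\,(1-(k+1)t)}.\tag{2}
$$

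**Previous work.** These are the two formulas that the introduction of [3] singles out as main results. The only earlier proofs I know are the original ones, which treat the two classes separately. Each proof sets up a four-case succession rule on triples of labels and translates it into four functional equations in three variables. It then eliminates three unknown series, changes variables, and cancels a kernel. Finally it solves the remaining equation by infinite iteration and recovers the other three series.

**What is new.** Section 2 proves both formulas, including the parameter $u$, from one explicit description of the permutations. Each term of (1) is then read off as a product, and (2) is one application of inclusion–exclusion. The proof quotes nothing beyond the binomial series. Section 3 gives complements that are not needed for the theorem.

**Ideas used from elsewhere.** Cutting a 1‑23‑avoiding permutation into decreasing blocks goes back to Claesson [1]. Claesson and Mansour [2] expressed the additional avoidance of 3‑12 through the maxima of the blocks. Cutting a word at the first appearances of its letters is the standard way to obtain the generating function of the Stirling numbers [4, §I.4].

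## 2. The proof

### The shape of the permutations

**Lemma.** Fix $0\le s<n$. Call the values $1,\dots,s$ *low* and the values $s+1,\dots,n$ *high*. A permutation $\pi$ of length $n$ satisfies (A), (C) and $s(\pi)=s$ if and only if, for some $k\ge0$,

$$
\pi=D_0\;a_1D_1\;a_2D_2\cdots a_kD_k\;\tau,\tag{3}
$$

where

- each $D_i$ is a decreasing word of high entries, nonempty for $i\ge1$;
- $a_1>\dots>a_k$ are low entries;
- the *tail* $\tau$ consists of low entries, and is either empty, or one entry $r$ with $1\le r\le k$, or two entries $1\,r$ with $2\le r\le k+1$.

Such a permutation satisfies (B) if and only if $|\tau|\le1$ and

$$
\max D_0<\max D_1<\dots<\max D_k,\qquad\text{where }\max\varnothing=0.\tag{4}
$$

*Proof.* For $s=0$, both descriptions give only the decreasing permutation. Let $s\ge1$.

Suppose that $\pi$ satisfies (A), (C) and $s(\pi)=s$. By (A), $s$ is the leftmost low entry. By (C), no later low entry begins a descent. Hence

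> the ascent bottoms are exactly the low entries other than $\pi_n$.

By (A) these entries decrease from left to right. Every stretch of consecutive high entries also decreases, since it contains no ascent bottom.

If two low entries $b\,r$ are adjacent, then $b<r$. By (A), $r$ is not an ascent bottom, so $r=\pi_n$. Then $b$ is smaller than everything on either side of it, so $b=1$. This gives the form (3), with $\tau$ the longest suffix of low entries. The entry $s=k+|\tau|$ is followed by a high entry, so it is not in $\tau$. This gives the upper bounds on $r$.

Conversely, let $\pi$ have the form (3). The bounds on $r$ force $a_1=s$. The ascent bottoms are $a_1,\dots,a_k$, together with $1$ if $\tau=1\,r$. So $s(\pi)=s$ and (A) holds. No descent has two low entries, so (C) holds.

The ascent tops are $\max D_1,\dots,\max D_k$, together with $r$ if $\tau=1\,r$. Such an $r$ violates (B), since $r<a_1$. For the other tops, (B) says exactly (4). ∎

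### Encoding by words

Read the high values in the order $n,n-1,\dots,s+1$, and for each one write down the index $i$ of the block $D_i$ containing it. This produces a word $w$. For example,

$$
\pi=\underbrace{7\,5}_{D_0}\;3\;\underbrace{8\,4}_{D_1}\;1\;\underbrace{9\,6}_{D_2}\;2
\qquad\text{gives}\qquad k=2,\quad w=210201,\quad \tau=2 .
$$

The $a_i$ are the low values missing from $\tau$, in decreasing order, so they need not be recorded. By the lemma, the permutations counted by $T$ are therefore in bijection with the triples $(k,w,\tau)$ in which

- $w$ is a nonempty word over $\{0,\dots,k\}$ containing each of $1,\dots,k$;
- $\tau$ is the empty tail, one of the $k$ tails of length one, or one of the $k$ tails of length two.

Put $x=tu$. The weight $t^nu^{s(\pi)}$ becomes $t^{|w|}x^{k+|\tau|}$. The triples with $k=0$ contribute $t/(1-t)$ to both $R$ and $T$, which accounts for the terms $k=0$ of (1) and (2). From now on $k\ge1$.

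### Proof of (1)

Condition (4) says that the letters $k,k-1,\dots,1$ first appear in $w$ in that order, and that no $0$ precedes the first $1$. Between the $j$th and the $(j+1)$st of these first appearances stands an arbitrary word on $j$ letters. After the last one stands an arbitrary word on all $k+1$ letters. So these words have generating function

$$
\frac{t^k}{(1-t)(1-2t)\cdots(1-(k-1)t)\cdot(1-(k+1)t)} .
$$

Only tails of length at most one are allowed, so the low entries contribute $x^k(1+kx)$. The product is the $k$th term of (1). ∎

### Proof of (2)

The words on $j+1$ letters that contain one specified letter have generating function

$$
c_j=\frac1{1-(j+1)t}-\frac1{1-jt}=\frac{t}{(1-jt)(1-(j+1)t)} .
$$

Start from the words over $\{0,\dots,k\}$ that contain $1$, and apply inclusion–exclusion to the letters among $2,\dots,k$ that are missing. The words containing all of $1,\dots,k$ then have generating function

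$$
W_k=\sum_{j=1}^k(-1)^{k-j}\binom{k-1}{j-1}c_j .
$$

All tails are now allowed, so

$$
T=\frac t{1-t}+\sum_{k\ge1}W_k\,x^k\,(1+kx+kx^2).\tag{5}
$$

The binomial series gives $\sum_{k\ge j}(-1)^{k-j}\binom{k-1}{j-1}x^k=\bigl(\frac x{1+x}\bigr)^j$. Hence the factor multiplying $c_j$ in (5) is

$$
\Bigl(1+(x+x^2)\,x\frac{d}{dx}\Bigr)\Bigl(\frac x{1+x}\Bigr)^j=(1+jx)\Bigl(\frac x{1+x}\Bigr)^j .
$$

Its product with $c_j$ is the $j$th term of (2). This completes the proof of the theorem. ∎

## 3. Complements

Write $Q_k=(1-t)(1-2t)\cdots(1-kt)$, with $Q_0=1$. Let $S(m,k)$ be the number of partitions of an $m$-element set into $k$ blocks. We use the classical identity $\sum_m S(m,k)t^m=t^k/Q_k$ [4, §I.4].

Let $T_n$ and $R_n$ be the coefficients of $t^n$ in $T(t,1)$ and $R(t,1)$. Let $P_n$ be the number of permutations of length $n$ avoiding 1‑23 and 3‑12.

### 3.1. A positive formula

Take a word of length $m$ counted by $W_k$, append a $0$, and group the positions by letter. This gives a partition of $m+1$ positions into $k+1$ blocks, and each such partition arises from $k!$ words. Hence $W_k=k!\,t^k/Q_{k+1}$, and (5) becomes a form of (2) without cancellation:

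$$
1+T(t,u)=\sum_{k\ge0}\frac{k!\,t^{2k}u^k\,(1+ktu+kt^2u^2)}{(1-t)(1-2t)\cdots(1-(k+1)t)} .
$$

In particular,

$$
T_n=\sum_{k=0}^{n-1}k!\,\bigl[S(n-k+1,k+1)+k\,S(n-k,k+1)+k\,S(n-k-1,k+1)\bigr].
$$

For $n=1,\dots,7$ this gives $1,2,5,14,42,138,492$, the values listed in [3].

### 3.2. The class avoiding 1‑23 and 3‑12

Claesson and Mansour [2] found a recurrence for $P_n$. Elizalde [3, §3.6] used the kernel method to prove

$$
\sum_{n\ge1}P_nt^n=\sum_{k\ge1}\frac{t^{2k-1}(1-(k-1)t)}{Q_k^2}.\tag{6}
$$

This also follows by counting words.

*Proof.* Cut a permutation into its maximal decreasing runs $E_1,\dots,E_k$. Conditions (A) and (B) say that

$$
\min E_1>\dots>\min E_{k-1},\qquad \max E_1<\dots<\max E_k .
$$

Every ordered set partition satisfying these inequalities arises in this way, because the second chain forces an ascent between consecutive blocks.

Record the block indices of $n,n-1,\dots,1$ as a word. The inequalities say that the first appearances of $k,\dots,1$ come in that order, and that the last appearances of $1,\dots,k-1$ come in that order. For $k\ge2$ the word splits into three independent parts:

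- the part before the first $1$, counted by $t^{k-1}/Q_{k-1}$ (cut at first appearances);
- the part from the first $1$ to the last $1$, counted by $t+t^2/(1-kt)$;
- the part after the last $1$, counted by $t^{k-2}/Q_{k-1}$ (cut at the last appearances of $2,\dots,k-1$).

The product is

$$
M_k=\frac{t^{2k-2}(1-(k-1)t)}{Q_{k-1}^2\,(1-kt)} .
$$

For $k=1$ this expression counts the decreasing permutations, including the empty one. Thus $1+\sum_{n\ge1}P_nt^n=\sum_{k\ge1}M_k$. Subtracting the $k$th term of (6) from $M_k$ leaves

$$
\frac{t^{2k-2}\bigl((1-kt)^2-t^2\bigr)}{Q_k^2}=\frac{t^{2k-2}}{Q_{k-1}^2}-\frac{t^{2k}}{Q_k^2},
$$

and these differences sum to $1$. ∎

### 3.3. Growth

The permutations of length $n$ avoiding 1‑23 are counted by the Bell number $B_n$ [1]. Elizalde [3, §1.3] suggested that $T_n$, $R_n$ and $P_n$ may grow faster than exponentially but more slowly than $B_n$. This is true in the following precise sense.

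**Corollary.** As $n\to\infty$,

$$
T_n^{1/n}\sim\frac{n}{e\log n},\qquad R_n^{1/n}\sim P_n^{1/n}\sim\frac{n}{2e\log n},
$$

and all three sequences are $o(B_n)$.

*Proof.* For fixed $c,C>0$ we have

$$
\max_{1\le k\le n}\bigl(C^kk^{\,n-ck}\bigr)^{1/n}\sim\frac{n}{ce\log n},\tag{7}
$$

and $k=\lfloor n/(c\log n)\rfloor$ attains this value asymptotically. Indeed, for $k\le n/\log^2n$ the expression is $O(n/\log^2 n)$. For larger $k$ we have $\log k\sim\log n$ uniformly. Writing $k=zn/\log n$, the expression is then $(n/\log n)\,ze^{-(c+o(1))z}$. The function $ze^{-cz}$ has maximum $1/(ce)$, at $z=1/c$, which proves (7).

For lower bounds, let $1\le k\le n/2$ and take the empty tail. Count the words $w$ that begin with a permutation of $1,\dots,k$, and those that begin with $k,\dots,1$. This gives, respectively,

$$
T_n\ge k!\,k^{n-2k}\ge e^{-k}k^{n-k},\qquad P_n\ge R_n\ge k^{n-2k}.
$$

For an upper bound on $T_n$, drop the requirement that $w$ contain each of $1,\dots,k$:

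$$
T_n\le\sum_{k=0}^{n-1}(2k+1)(k+1)^{n-k}\le\sum_{j=1}^n2j^{\,n-j+2}.\tag{8}
$$

For $P_n$, note that $M_k$ is bounded coefficientwise by $t^{2k-2}/Q_k^2$. Also

$$
[t^m]\,Q_k^{-1}=S(m+k,k)\le k^{m+k}/k!\le e^kk^m .
$$

Therefore $P_n\le(n+1)\sum_{k=1}^n e^{2k}k^{\,n-2k+2}$. Polynomial factors do not affect the asymptotics of $n$th roots, so (7) gives the three stated equivalents.

Finally, Dobiński's formula states that $eB_n=\sum_{j\ge1}j^n/j!$ for $n\ge1$ [4, §II.3]. The ratio of the $j$th term on the right of (8) to $j^n/j!$ is $2j^2\,j!/j^j$. This ratio does not depend on $n$ and tends to $0$ as $j\to\infty$. Each fixed term $j^n/j!$ is $o(B_n)$, by comparison with the next term. Hence $T_n=o(B_n)$. The $n$th-root estimates show that $R_n\le P_n\le T_n$ for large $n$, which finishes the proof. ∎

## References

1. A. Claesson, Generalized pattern avoidance, *European J. Combin.* 22 (2001); arXiv:math/0011235.
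2. A. Claesson and T. Mansour, Enumerating permutations avoiding a pair of Babson–Steingrímsson patterns, *Ars Combin.* 77 (2005), 17–31; arXiv:math/0107044.
3. S. Elizalde, Generating trees for permutations avoiding generalized patterns, *Ann. Comb.* 11 (2007); arXiv:0707.4633. Numbering follows the arXiv version.
4. P. Flajolet and R. Sedgewick, *Analytic Combinatorics*, Cambridge University Press, 2009.
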